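\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\Z}{{\mathfrak Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\QED}{\hfill$\square$\par\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\renewcommand{\thesection}{\S\arabic{section}.}

\title{The second Painlev\'e equation and the Kuranishi family of its rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper gives a short answer to a question on the second Painlev\'e equation
\[
\frac{dq}{dt}=q^2+p+\frac t2,\qquad \frac{dp}{dt}=-2qp+c .
\]
Why are the time $t$ and the parameter $c$ exactly the local moduli of its compactified space of initial conditions?

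Okamoto \cite{O} obtained the space of initial conditions by removing from a rational surface $\X[t,c]$ a divisor $\D[t,c]$ with eight components. Saito and Umemura proved that the pairs $(\X[t,c],\D[t,c])$ form a Kuranishi family at every point of the $(t,c)$-plane \cite[Theorem (11.1)]{SU}. Their proof passes through the open surface. They determine its complete curves from the Painlev\'e property and the classification of invariant divisors of the equation, and deduce that its regular functions are constant. They compute periods to see that its symplectic form is not exact, and conclude that it carries no vector field. The directions $c$ and $t$ are then treated by two different \v Cech calculations, the second of which uses the Hamiltonians.

None of these steps is needed here. Our answer is that the surface is ruled. The ruling forces any logarithmic lift of a tangent vector of the base to be affine in $q$ and in $p$, and a comparison of coefficients in two Laurent polynomials then shows that the lift is zero (\S2). This one calculation proves both the absence of infinitesimal automorphisms and the injectivity of the Kodaira--Spencer map, with no distinction between integral and non-integral $c$. The Riemann--Roch theorem does the rest (\S\S3, 4). In \S5, which the theorem does not use, we add a short proof of the result of \cite[\S3]{SU} that gives that paper its title: a B\"acklund transformation is produced by a rational double point.

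We should say what is borrowed. The coordinate systems of \S1 are those of Matano, Matumiya and Takano \cite{MMT}, derived from the blowing-ups as in \cite[\S5]{SU}. The count of \S3 is a shortened form of \cite[\S8]{SU}. Saito, Takebe and Terajima \cite[\S5]{STT} extended the theorem to the other Painlev\'e equations, which we do not treat (cf.\ also \cite[\S2]{SaT}). Their vanishing theorem for vector fields \cite[Proposition 2.1]{STT} again rests on the regular functions and the symplectic form of the open surface. Closer in spirit to \S2 is the principle that the moduli of a blown-up surface are the positions of the centers modulo automorphisms. It underlies Sakai's normal forms for nine points of $\P^2$ \cite{Sakai}, and D\'eserti and Grivaux proved its infinitesimal form for blowing-ups of $\P^2$ \cite[Theorem 5.1]{DG}. We need neither a plane model nor a space of configurations.

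All varieties are defined over $\C$. Cohomology is taken only on projective varieties, where the algebraic and analytic groups agree.

\section{The surfaces $\X[t,c]$ and their coordinate systems.}

Let $(x,\eta)$ be local coordinates on a surface, and consider a curve $\eta=g(x)=g_0+g_1x+\cdots$. To \emph{blow up $n$ times along the curve} is to blow up its point $x=0$, then the point above it on the proper transform, and so on. After $k$ steps we have coordinates $(x,\eta_k)$ defined by
\[
\eta=g_0+g_1x+\cdots+g_{k-1}x^{k-1}+x^k\eta_k. \tag{1.1}
\]
In this chart the $k$-th exceptional curve is $x=0$, the earlier ones do not appear, and the next center is $(0,g_k)$. So the operation depends only on $g$ modulo $x^n$, and it can be performed with parameters.

Put $B=\Spec\C[t,c]$. We glue two copies of $\A^1\times\P^1\times B$, with coordinates $(q,p)$ and $(x,z)$ on the first two factors, by
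\[
x=1/q,\qquad z=cq-q^2p. \tag{1.2}
\]
The result is a family $\Z\to B$ of ruled surfaces, with ruling $q:\Z\to\P^1$. Let $S$ be the section of the ruling given by $p=\infty$ and by $z=\infty$. Its self-intersection number is $2$, since along $S$ we have $\partial/\partial(1/p)=-x^2\,\partial/\partial(1/z)$.

We first blow up four times along $S$, using the coordinates $(x,1/z)$. By (1.1) we get coordinates $(x,1/v)$, where $v=x^4z$. We then blow up four times along the curve
\[
\Gamma:\quad v=2+tx^2+(2c+1)x^3. \tag{1.3}
\]
This gives a smooth projective family $\X\to B$. Let $\D_0$ be the proper transform of $S$, and let $\D_1,\dots,\D_7$ be those of the first seven exceptional divisors. Their sum $\D$ has simple normal crossings relative to $B$. The pair $(\X,\D)$ is the family of \cite[\S\S1, 5]{SU}, where $(q,p)$, $(x,z)$, $(x,v)$ are called $(y_1,z_1)$, $(y_3,z_3)$, $(y_8,v_8)$.

We fix an arbitrary point $P=(t_0,c_0)$ of $B$, and write $X=\X[t_0,c_0]$, $D$, $D_i$ for the fibers over $P$. We set
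\[
f_1=\frac cq,\qquad f_2=-2q^2-t-\frac{c+1}{q},\qquad w_j=q^2(f_j-p)\quad(j=1,2). \tag{1.4}
\]

\begin{stmt}{Lemma (1.5)}
{\rm (i)} The complement of $q^{-1}(\infty)$ in $\X$ is $\A^1\times\P^1\times B$, and it meets $\D$ in $\{p=\infty\}$. The divisor $\D_1$ lies in $q^{-1}(\infty)$.

{\rm (ii)} For $j=1,2$ there is a point of $X$ with $x=0$ at which $(x,w_j,t,c)$ is a local coordinate system of $\X$.

{\rm (iii)} We have $c_1(X)^2=0$ and $c_2(X)=12$. Each $D_i$ is isomorphic to $\P^1$, and $D_i^2=-2$.
\end{stmt}

\Proof All the centers lie over $q=\infty$, which gives (i).

We have $w_1=z$, and the chart $z\ne\infty$ contains no center. By (1.2) and (1.4),
\[
v=2+tx^2+(2c+1)x^3+x^4w_2 ,
\]
so $(x,w_2)$ is the coordinate system (1.1) of the last blowing-up. This proves (ii).

A rational ruled surface has $c_1^2=8$ and $c_2=4$, and we blow up eight times. Exactly four centers lie on $S$ or its proper transforms. Exactly one lies on each of the first seven exceptional curves or its proper transforms. This proves (iii). \QED

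\section{Logarithmic vector fields along $\X[t_0,c_0]$.}

Let $\Theta_\X(-\log\D)$ be the bundle of vector fields on $\X$ tangent to every $\D_i$, and let $\cE$ be its restriction to $X$. We have an exact sequence
\[
0\to\Theta_X(-\log D)\to\cE\to T_PB\otimes\cO_X\to0. \tag{2.1}
\]
Its connecting homomorphism is the Kodaira--Spencer map
\[
\rho:T_PB\to H^1(X,\Theta_X(-\log D)).
\]
A section of $\cE$ is a derivation that takes local regular functions on $\X$ to local regular functions on $X$, and takes those vanishing on $\D_i$ to functions vanishing on $D_i$.

\begin{stmt}{Proposition (2.2)}
$H^0(X,\cE)=0$.
\end{stmt}

\Proof Let $\xi$ be a global section. Since $X$ is projective, $\mu=\xi(t)$ and $\lambda=\xi(c)$ are constants.

We first use Lemma (1.5), (i). The function $\xi(q)$ is regular on $\A^1\times\P^1$, so it is a polynomial in $q$. Its degree is at most $1$, because $\xi(1/q)=-\xi(q)/q^2$ vanishes on $D_1$. The function $\xi(p)$ is a polynomial in $q$ and $p$. Its degree in $p$ is at most $1$, because $\xi(1/p)=-\xi(p)/p^2$ vanishes on $D_0$. Thus
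\[
\xi(q)=\alpha q+\beta,\qquad \xi(p)=\gamma p+h,\qquad \alpha,\beta\in\C,\quad \gamma,h\in\C[q].
\]
Applying $\xi$ to $w_j=q^2(f_j-p)$, we find on $X$
\[
\xi(w_j)=\Bigl(2\alpha+\frac{2\beta}{q}+\gamma\Bigr)w_j+q^2\bigl(\xi(f_j)-\gamma f_j-h\bigr).
\]
The coefficient of $w_j$ and the remaining term are Laurent polynomials in $q$. By Lemma (1.5), (ii), neither has a pole at $q=\infty$. Hence $\gamma$ is a constant, and
\[
h\equiv\xi(f_j)-\gamma f_j\qquad(j=1,2),
\]
where $\equiv$ means equality modulo $q^{-2}\C[q^{-1}]$. By (1.4) these two conditions read
\begin{align}
h&\equiv\frac{\lambda-(\alpha+\gamma)c_0}{q},\tag{2.3}\\
h&\equiv(2\gamma-4\alpha)q^2-4\beta q+(\gamma t_0-\mu)-\frac{\lambda-(\alpha+\gamma)(c_0+1)}{q}.\tag{2.4}
\end{align}
As $h$ is a polynomial, (2.3) gives $h=0$ and $\lambda=(\alpha+\gamma)c_0$. Then (2.4) gives
\[
\gamma=2\alpha,\qquad \beta=0,\qquad \mu=\gamma t_0,\qquad \alpha+\gamma=0 .
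\]
So $\alpha=\beta=\gamma=\lambda=\mu=0$. Therefore $\xi$ annihilates $q,p,t,c$, and $\xi=0$. \QED

\begin{stmt}{Corollary (2.5)}
$H^0(X,\Theta_X(-\log D))=0$, and $\rho$ is injective.
\end{stmt}

\Proof Take the cohomology sequence of (2.1). \QED

\section{Calculation of $H^1$ and $H^2$.}

\begin{stmt}{Lemma (3.1)}
$h^2(X,\Theta_X(-\log D))=0$ and $h^1(X,\Theta_X(-\log D))=2$.
\end{stmt}

\Proof By Serre duality, the first number is $h^0(X,\Omega_X^1(\log D)\otimes K_X)$. By Lemma (1.5), (i), the restriction of this bundle to a line $\{q_0\}\times\P^1$, $q_0\in\C$, is $(\cO\oplus\cO(-1))\otimes\cO(-2)$. A global section therefore vanishes on all these lines, and is zero.

The Riemann--Roch theorem and Lemma (1.5), (iii) give $\chi(\Theta_X)=(7c_1^2-5c_2)/6=-10$. In the exact sequence
\[
0\to\Theta_X(-\log D)\to\Theta_X\to\bigoplus_{i=0}^7N_{D_i/X}\to0
\]
each normal bundle is $\cO_{\P^1}(-2)$, with Euler characteristic $-1$. Hence $\chi(\Theta_X(-\log D))=-10+8=-2$. Since $h^0=0$ by Corollary (2.5), we get $h^1=2$. \QED

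\section{Kuranishi family of the pair $(X,D)$.}

We recall the general existence theorem of Kawamata \cite[Corollary 4]{Kaw} (cf.\ \cite[Theorem 2.1]{STT}). A pair consisting of a compact complex manifold $M$ and a simple normal crossing divisor $H$ has a semiuniversal deformation, its Kuranishi family. If $H^2(M,\Theta_M(-\log H))=0$, then the base of this family is smooth and its Kodaira--Spencer map is bijective.

\begin{stmt}{Theorem (4.1) {\rm (Saito--Umemura)}}
At every point $P=(t_0,c_0)\in\C^2$ the Kodaira--Spencer map
\[
\rho:T_PB\to H^1(\X[t_0,c_0],\Theta(-\log D))
\]
is an isomorphism, and $(\X,\D)\to B$ is a Kuranishi family at $P$.
\end{stmt}

\Proof By Corollary (2.5) and Lemma (3.1), $\rho$ is an injection between spaces of dimension $2$, hence an isomorphism. The germ of our family at $P$ is induced from the Kuranishi family by a map of base spaces. The target is smooth by Lemma (3.1), and the differential of the map is identified with $\rho$. So the map is a local isomorphism. \QED

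\section{The double point at $c=0$.}

We finally prove Proposition (3.1) of \cite{SU}, together with its interpretation of the B\"acklund transformation
\[
I:(t,c,q,p)\mapsto(t,\,-c,\,q-c/p,\,p).
\]
The use of a quadric is taken from \cite[\S3]{SU}, and its small resolution is Atiyah's \cite{A}. What we add is a simple reason why the eight centers descend to the quadric.

Put $B'=\Spec\C[t,s]$, and map $B$ to $B'$ by $s=c^2$. For $c=0$, the equations $p=0$ and $z=0$ in the two charts (1.2) define a section of the ruling with self-intersection number $-2$. It is disjoint from $S$, so it gives a $-2$-curve $C[t_0]$ on $\X[t_0,0]$.

\begin{stmt}{Proposition (5.1)}
There are a flat projective family $\X'\to B'$ of surfaces and a $B$-morphism $\sigma:\X\to\X'\times_{B'}B$ with the following properties.

{\rm (i)} On $\X[t_0,0]$ the morphism $\sigma$ contracts $C[t_0]$ to an ordinary double point of the fiber $\X'[t_0,0]$. It is an isomorphism over the complement of these points, and in particular over $c\neq0$.

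{\rm (ii)} The variety $\X'$ is non-singular, and $\X'\to B'$ is smooth outside these double points.

{\rm (iii)} Under $\sigma$, the involution $c\mapsto-c$ of $\X'\times_{B'}B$ corresponds to $I$.
\end{stmt}

\Proof Let $Q\subset\P^3\times B'$ be the flat family of quadrics $x_2^2+x_1x_3=sx_0^2/4$. The only singular points of its fibers are the ordinary double points $(1:0:0:0)$ over $s=0$. The total space is non-singular there, since the equation can be solved for $s$. The formulas
\[
(x_0:x_1:x_2:x_3)=\Bigl(1:cq-q^2p:\frac c2-qp:p\Bigr)=\Bigl(1:z:xz-\frac c2:cx-x^2z\Bigr)
\]
define a morphism $\Z\to Q\times_{B'}B$. It identifies the fiber of the ruling over $q\in\P^1$ with the line
\[
q\,x_3=\frac c2x_0-x_2,\qquad q\Bigl(\frac c2x_0+x_2\Bigr)=x_1, \tag{5.2}
\]
the equations being read homogeneously in $q$. The determinant of this linear system for $q$ is the equation of the quadric. So (5.2) determines $q$ as a morphism to $\P^1$, except where all its coefficients vanish, that is, where $c=x_1=x_2=x_3=0$. Hence $\Z\to Q\times_{B'}B$ contracts the curves $C[t_0]$ to the double points and is an isomorphism elsewhere.

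The first center is mapped to $(0:1:0:0)$. Near this point $Q$ has the relative coordinates
\[
y=x_2/x_1=x-\frac{c}{2z},\qquad u=x_0/x_1=\frac1z,
\]
and $S$ is the curve $u=0$. So the first four blowing-ups can be performed on $Q$. They give coordinates $(y,1/v')$ with $v'=y^4/u$. Since $z=v/x^4$, we have
\[
y=x\Bigl(1-\frac{cx^3}{2v}\Bigr),\qquad v'=v\Bigl(1-\frac{cx^3}{2v}\Bigr)^4 .
\]
On the curve (1.3) this gives $y=x+O(x^4)$ and $v'=v-2cx^3+O(x^4)$. Its equation therefore becomes
\[
v'=2+ty^2+y^3+O(y^4).
\]
The parameter $c$ has disappeared modulo $y^4$, and by (1.1) the last four centers depend on nothing more.

We define $\X'$ by blowing up $Q$ four times along $u=0$, and then four times along $v'=2+ty^2+y^3$. The centers are sections over $B'$ that avoid the double points, and blowing up commutes with the flat base change $B\to B'$. This yields $\sigma$ and proves (i) and (ii). On $x_0=1$ we have $p=x_3$ and $q=(c/2-x_2)/x_3$. Changing the sign of $c$ while fixing the $x_i$ thus fixes $p$ and sends $q$ to $q-c/p$. This proves (iii). \QED

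\end{document}
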